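\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\mf}{\mathring{f}}
\newcommand{\mpp}{\mathring{p}}
\newcommand{\mr}{\mathring{\varrho}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bc}{\bar{c}}
\newcommand{\AND}{\quad\text{and}\quad}

\begin{document}

\title[Stable blowup for a reduced model of Jeans instability]
{Stable blowup for a reduced model of nonlinear Jeans instability:
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Liu proved that the homogeneous blowup solutions of a semilinear wave
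equation modelling nonlinear Jeans instability are stable. His proof
compactifies time and applies the global existence theory of Fuchsian
systems. We give a short, self-contained proof. When the logarithm of the
reference density is used as time, the reference equation becomes a scalar
first order ODE, and the perturbation solves a damped Klein--Gordon equation
whose coefficients converge exponentially. One application of the contraction
principle then gives the theorem. The same argument covers a larger range of
parameters, shows that the relative perturbation decays, and shows that the
blowup always occurs in finite time, at the rate $(t_m-t)^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

A small overdensity in a self-gravitating fluid attracts the surrounding
matter and grows. The linear theory of this effect is due to Jeans
\cite{Jeans} and, for an expanding universe, to Bonnor \cite{Bonnor}. It
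ceases to apply once the density contrast $\varrho$ is of order one. To
describe the later stage, Liu \cite{Liu} introduced the reduced model
\begin{gather}
\partial_t^2\varrho-\frac{m^2f_0^2}{(1+f)^2}\Delta\varrho
+\frac{a}{t}\partial_t\varrho-\frac{b}{t^2}\varrho(1+\varrho)
-\frac{c-k}{1+\varrho}(\partial_t\varrho)^2=\frac{kf_0^2}{1+f},
\label{e:pde}\\
\varrho|_{t=t_0}=\mr \AND \partial_t\varrho|_{t=t_0}=\mr_0
\label{e:pdedata}
\end{gather}
on the torus $\Tbb^n$. Here $t_0>0$, $m,k\in\Rbb$ and
\begin{equation}\label{e:abc}
a>1,\qquad b>0,\qquad 1<c<3/2 .
\end{equation}
The \emph{reference solution} $f(t)$, with derivative $f_0:=\partial_tf$, is
determined by
\begin{equation}\label{e:ode}
\partial_t^2f+\frac{a}{t}f_0-\frac{b}{t^2}f(1+f)-\frac{cf_0^2}{1+f}=0,
\qquad f(t_0)=\mf>0,\quad f_0(t_0)=\mf_0>0 .
\end{equation}
Thus $\varrho=f$ solves \eqref{e:pde}. The main results of \cite{Liu} say that
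$f$ blows up, and that solutions of \eqref{e:pde} which start near $f$ blow up
with it, provided
\begin{equation}\label{e:kLiu}
3c-\sqrt{16c-10}<k<3c+\sqrt{16c-10}.
\end{equation}

This article gives an elementary proof of these results. The \emph{basic idea}
is to take $\tau=\ln(1+f)$ as time. Since $d\tau/dt=f_0/(1+f)$, the wave speed
in \eqref{e:pde} then becomes the constant $|m|$, and the blowup is moved to
$\tau=\infty$. The stability of the blowup reduces to the decay of small
solutions of a damped Klein--Gordon equation.

\subsection{Main theorems}
The explicit bounds for $f$ involve the following constants. Put
\begin{gather*}
\ba:=1-a<0,\qquad \bc:=1-c<0,\qquad
\tau_0:=\ln(1+\mf),\qquad \mpp:=\frac{t_0\mf_0}{1+\mf},\\
\triangle:=\sqrt{\ba^2+4b},\qquad
\lambda_\pm:=\frac{\ba\pm\triangle}{2},\qquad
\kappa:=\frac{\lambda_+}{b}=-\frac{1}{\lambda_-}>0,\qquad
\bar\kappa:=\max\{\kappa,1\}.
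\end{gather*}
In this notation the constants of \cite[\S1.1]{Liu} are
\begin{gather*}
\mathtt{A}:=\frac{\mpp-\lambda_+\mf}{\triangle(1+\mf)}\,t_0^{-\lambda_-},
\qquad
\mathtt{B}:=\frac{\lambda_-\mf-\mpp}{\triangle(1+\mf)}\,t_0^{-\lambda_+},\\
\mathtt{C}:=\frac{\tau_0+\kappa\mpp}{\bar\kappa(1+\lambda_+)}\,t_0^{-\lambda_+},
\qquad
\mathtt{D}:=\frac{\lambda_+\tau_0-\kappa\mpp}{1+\lambda_+}\,t_0,
\qquad
\mathtt{E}:=\frac{\bc\mpp}{\ba}\,t_0^{-\ba}.
\end{gather*}
We also set
\begin{equation*}
\mathcal{F}(t):=\mathtt{A}t^{\lambda_-}+\mathtt{B}t^{\lambda_+}+1
\AND
\mathcal{L}(t):=1-\mathtt{E}t_0^{\ba}+\mathtt{E}t^{\ba}.
\end{equation*}

\begin{theorem}\label{t:ode}
Assume \eqref{e:abc}. Then the following hold.
\begin{enumerate}
\item Problem \eqref{e:ode} has a unique maximal solution
$f\in C^2([t_0,t_m))$, and $t_m<\infty$. Both $f$ and $f_0$ are positive and
tend to $+\infty$ as $t\to t_m$, and
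\begin{equation}\label{e:rate}
\lim_{t\to t_m}(t_m-t)^2f(t)=\frac{2(3-2c)}{b}\,t_m^2 .
\end{equation}
\item The function $\mathcal{F}$ has a smallest zero $t_\star$ in
$(t_0,\infty)$. It satisfies $t_\star\le t_m$, and
$1+f<1/\mathcal{F}$ on $(t_0,t_\star)$.
\item On $(t_0,t_m)$ we have $\mathcal{L}>0$,
\begin{equation*}
1+f>\exp\bigl(\mathtt{C}t^{\lambda_+}+\mathtt{D}t^{-1}\bigr)
\AND 1+f>(1+\mf)\mathcal{L}^{1/\bc}.
\end{equation*}
\item If $\mf_0>\ba(1+\mf)/(\bc t_0)$, then
$t^\star:=(t_0^{\ba}-\mathtt{E}^{-1})^{1/\ba}$ is well defined, and
$t_0<t_\star\le t_m<t^\star<\infty$.
\end{enumerate}
\end{theorem}

As in \cite{Liu}, the distance from $\varrho$ to $f$ is measured by
\begin{equation*}
\mathcal{N}(t):=\Bigl\|\frac{\varrho(t)}{f(t)}-1\Bigr\|_{H^s}
+\Bigl\|\frac{\partial_t\varrho(t)}{f_0(t)}-1\Bigr\|_{H^s}
+\Bigl\|\frac{m\nabla\varrho(t)}{1+f(t)}\Bigr\|_{H^s}.
\end{equation*}
The number $\mathcal{N}(t_0)$ is determined by the data \eqref{e:pdedata}.

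\begin{theorem}\label{t:pde}
Assume \eqref{e:abc}, let $m\in\Rbb$, let $s>\frac n2+2$ be an integer, and let
\begin{equation}\label{e:k}
k>\max\Bigl\{\frac32-c,\ c-\frac54\Bigr\}.
\end{equation}
There are constants $\sigma_0,\nu,C>0$, with $C\sigma_0<1$, for which the
following holds. If $\mathcal{N}(t_0)\le\sigma\le\sigma_0$, then
\eqref{e:pde}--\eqref{e:pdedata} has a solution
$\varrho\in C^2([t_0,t_m)\times\Tbb^n)$ such that, for all $t\in[t_0,t_m)$,
\begin{gather}
\mathcal{N}(t)\le C\sigma\Bigl(\frac{1+\mf}{1+f(t)}\Bigr)^{\nu}\le C\sigma<1,
\label{e:main}\\
(1-C\sigma)f\le\varrho\le(1+C\sigma)f,\qquad
(1-C\sigma)f_0\le\partial_t\varrho\le(1+C\sigma)f_0 .
\label{e:point}
\end{gather}
In particular, $\varrho$ and $\partial_t\varrho$ tend to $+\infty$ uniformly on
$\Tbb^n$ as $t\to t_m$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Liu}. Indeed,
\begin{equation*}
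\bigl(3c-\tfrac12\bigr)^2-(16c-10)=\bigl(3c-\tfrac{19}{6}\bigr)^2+\tfrac29>0,
\end{equation*}
so \eqref{e:kLiu} forces $k>\frac12$, and $k>\frac12$ implies \eqref{e:k}. The
hypotheses $s\ge\frac n2+3$ and
$\mathcal{N}(t_0)\le\frac12\sigma_\star\sigma$ of \cite{Liu}, where
$\sigma_\star$ is small, also imply ours. Beyond \cite{Liu}, we obtain the
range \eqref{e:k}, the decay in \eqref{e:main}, the rate \eqref{e:rate}, and
the finiteness of $t_m$ without the condition on the data in
Theorem~\ref{t:ode}(4).
\end{remark}

\subsection{Overview and outline}
In \S\ref{s:ref} we use $\tau$ to lower the order of \eqref{e:ode}. The
resulting scalar equation gives at once the existence of $f$, its blowup, and
the one asymptotic estimate that we need later (Proposition~\ref{p:ref}). The
explicit bounds of Theorem~\ref{t:ode} then follow from a single identity.

In \S\ref{s:pert} we prove Theorem~\ref{t:pde}, using only
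Proposition~\ref{p:ref}. We derive the Klein--Gordon equation, estimate its
constant coefficient part, and solve it on the whole half-line by a fixed point
argument. No local existence theorem or continuation principle for hyperbolic
systems is needed. Apart from the basic theory of ODEs and the contraction
principle, we use only the Sobolev embedding and the fact that $H^s(\Tbb^n)$ is
an algebra for $s>n/2$.

\subsection{Related works}
The model, the stability theorem and the three comparison functions in
Theorem~\ref{t:ode} are due to Liu \cite{Liu}. His proof, the only earlier one
we know, defines a compactified time by an integral involving $f$ and
determines the limits of several auxiliary functions. It then verifies that the
perturbation solves a Fuchsian system near the blowup time, applies the theory
of Oliynyk \cite{Oli} and Beyer, Oliynyk and Olvera-Santamar\'ia \cite{BOO},
and treats the remaining time interval separately. The same framework is used
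for the Euler--Poisson system in \cite{LiuEP} and for quasilinear models in
\cite{LiuQ,LiuShi}. Our function $\beta$ in \eqref{e:bg} is a constant multiple
of $1/\chi$, where $\chi$ is one of Liu's auxiliary functions. Its limit was
found in \cite{Liu}, and a rate of convergence was derived from an evolution
equation for $\chi$ in \cite{LiuEP}, for $(a,b,c)=(\frac43,\frac23,\frac43)$.
With these parameters \eqref{e:ode} is the classical equation of spherical
collapse, for which collapse in finite time is well known \cite{GG}.

Our tools are standard. Logarithmic time is a familiar device for ODE-type
blowup of wave equations \cite{MZ}, and Donninger and Sch\"orkhuber \cite{DS}
combine it with semigroup decay and a fixed point argument. The energy in
Lemma~\ref{l:lin} is the usual one for damped waves \cite[Chapter IV]{Temam},
and weighted norms of the kind used in Step~3 go back to Bielecki \cite{Bie}.
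What we add is the observation that the time $\ln(1+f)$ brings the whole
problem within their reach. For other stability results on ODE-type blowup, see
\cite{Speck,KL}.

\subsection{Notations}
Throughout,
\begin{equation*}
y:=1+f,\qquad T:=t\partial_t,\qquad \theta:=\tfrac32-c\in(0,\tfrac12).
\end{equation*}
A prime denotes $\partial_\tau$, and a function keeps its name when $t$ is
replaced by $\tau$. We write $\|\cdot\|$ for the Hilbert norm of
$H^s(\Tbb^n)$. Constants depend only on $a,b,c,k,m,n,s,t_0,\mf,\mf_0$, and $C$
may change from line to line.

\section{Analysis of the reference solution}\label{s:ref}

\subsection{The logarithmic time}
For a positive function $f$ with $f_0>0$, define
\begin{equation}\label{e:bg}
\tau:=\ln y,\qquad p:=T\tau=\frac{tf_0}{y},\qquad
\beta:=\frac{bf}{p^2},\qquad \gamma:=\frac{by}{p^2}.
\end{equation}
Since $Tp=p-p^2+t^2\partial_t^2f/y$, the equation in \eqref{e:ode} is
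equivalent to
\begin{equation}\label{e:Tp}
Tp=\ba p+bf-\bc p^2 .
\end{equation}
As $T=p\,\partial_\tau$ and $f=e^\tau-1$, problem \eqref{e:ode} becomes
\begin{equation}\label{e:p}
p'=\ba+\frac{b(e^\tau-1)}{p}-\bc p,\qquad p(\tau_0)=\mpp>0,
\end{equation}
in which $t$ no longer appears. We solve \eqref{e:p} first and then recover
$t$.

\begin{proposition}\label{p:ref}
Theorem~\ref{t:ode}(1) holds, $t\mapsto\tau$ is a smooth diffeomorphism from
$[t_0,t_m)$ onto $[\tau_0,\infty)$, and
\begin{equation}\label{e:conv}
|\beta-\theta|+|\gamma-\theta|\le Ce^{-\theta\tau}.
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be the maximal positive solution of \eqref{e:p} for $\tau\ge\tau_0$.
We have $p'>0$ whenever $p\le b\mf/|\ba|$, so
$p\ge\min\{\mpp,b\mf/|\ba|\}$. The function $z:=p^2e^{-\tau}$ satisfies
\begin{equation}\label{e:z}
z'+2\theta z=2b-2be^{-\tau}+2\ba\sqrt{z}\,e^{-\tau/2}\le 2b ,
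\end{equation}
so $z\le\max\{z(\tau_0),b/\theta\}$. These two bounds show that $p$ exists on
$[\tau_0,\infty)$. Since $z$ is bounded and $\theta<\frac12$, equation
\eqref{e:z} also gives
\begin{equation*}
\bigl|\bigl(e^{2\theta\tau}(z-b/\theta)\bigr)'\bigr|\le Ce^{\theta\tau},
\qquad\text{hence}\qquad |z-b/\theta|\le Ce^{-\theta\tau}.
\end{equation*}
In particular $\inf z>0$. As $\gamma=b/z$ and $\beta=(1-e^{-\tau})\gamma$, this
proves \eqref{e:conv}.

Now define
\begin{equation*}
t(\tau):=t_0\exp\int_{\tau_0}^\tau\frac{dr}{p(r)} .
\end{equation*}
Because $1/p\le Ce^{-\tau/2}$, this is a diffeomorphism from $[\tau_0,\infty)$
onto a bounded interval $[t_0,t_m)$. Its inverse satisfies $T\tau=p$.
Therefore $f:=e^{\tau(t)}-1$ solves \eqref{e:Tp}, and hence \eqref{e:ode}. Both
$f$ and $f_0=yp/t$ are positive and tend to $+\infty$ as $t\to t_m$. So this
solution is maximal, and it is unique by the Picard--Lindel\"of theorem.
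Finally, as $t\to t_m$,
\begin{equation*}
\frac{t_m-t}{t_m}\sim\ln\frac{t_m}{t}
=\int_\tau^\infty\frac{e^{-r/2}}{\sqrt{z(r)}}\,dr
\sim 2\sqrt{\frac{\theta}{by}},
\end{equation*}
which gives \eqref{e:rate}.
\end{proof}

\subsection{Explicit bounds and proof of Theorem \ref{t:ode}}
We use an elementary comparison principle on $[t_0,t_m)$, for $\lambda\in\Rbb$:
\begin{equation}\label{e:comp}
h(t_0)\ge0\ \text{ and }\ (T-\lambda)h>0
\quad\Longrightarrow\quad h>0\ \text{ on }(t_0,t_m).
\end{equation}
It holds because $t^{-\lambda}h$ is strictly increasing, and it suffices to
assume $(T-\lambda)h>0$ for $t>t_0$. Let
\begin{equation*}
L:=T^2-\ba T-b=(T-\lambda_+)(T-\lambda_-).
\end{equation*}
By \eqref{e:Tp}, every smooth function $\Psi(\tau)$ satisfies
$(T^2-\ba T)\Psi=bf\Psi'+(\Psi''-\bc\Psi')p^2$. The choices
$\Psi=e^{-\tau}-1$, $\Psi=\tau$ and $\Psi=e^{\bc\tau}$ give
\begin{align}
L(y^{-1}-1)&=(2-c)p^2/y>0,\label{e:i1}\\
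L\tau&=b(f-\tau)-\bc p^2>0,\label{e:i2}\\
(T-\ba)Ty^{\bc}&=\bc bfy^{\bc}<0.\label{e:i3}
\end{align}

\begin{proof}[Proof of Theorem \ref{t:ode}]
Part (1) is contained in Proposition~\ref{p:ref}.

\underline{The upper bound.} Let $H:=y^{-1}-\mathcal{F}$. The definitions of
$\mathtt{A}$ and $\mathtt{B}$ give $H(t_0)=TH(t_0)=0$. Since
$L(\mathcal{F}-1)=0$, \eqref{e:i1} gives $LH>0$. Applying \eqref{e:comp} to
$(T-\lambda_-)H$ and then to $H$, we get $\mathcal{F}<y^{-1}$ on $(t_0,t_m)$.
Hence $\mathcal{F}(t_m)\le0<\mathcal{F}(t_0)$. So $\mathcal{F}$ has a first
zero $t_\star\in(t_0,t_m]$ and is positive on $[t_0,t_\star)$. This proves (2).

\underline{The first lower bound.} We have
$\tau+\kappa p=\kappa(T-\lambda_-)\tau$, so \eqref{e:i2} shows that
$t^{-\lambda_+}(\tau+\kappa p)$ is strictly increasing. Put
$h:=\mathtt{C}t^{\lambda_+}+\mathtt{D}t^{-1}$. For $t>t_0$,
\begin{equation*}
(T+1)h=\frac{\tau_0+\kappa\mpp}{\bar\kappa}\Bigl(\frac{t}{t_0}\Bigr)^{\lambda_+}
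<\frac{\tau+\kappa p}{\bar\kappa}\le\tau+p=(T+1)\tau .
\end{equation*}
Also $(1+\lambda_+)h(t_0)\le(\tau_0+\kappa\mpp)+(\lambda_+\tau_0-\kappa\mpp)$,
that is, $h(t_0)\le\tau_0$. By \eqref{e:comp}, $\tau>h$ on $(t_0,t_m)$.

\underline{The second lower bound.} Let
$G:=(1+\mf)^{\bc}\mathcal{L}-y^{\bc}$. The definition of $\mathtt{E}$ gives
$G(t_0)=TG(t_0)=0$, and \eqref{e:i3} gives $(T-\ba)TG>0$. By \eqref{e:comp},
$G$ is strictly increasing, and hence positive on $(t_0,t_m)$. As $\bc<0$, this
completes the proof of (3). It also shows that
$(1+\mf)^{\bc}\mathcal{L}(t_m)=\lim_{t\to t_m}G(t)>0$.

The hypothesis of (4) says that $\mathtt{E}t_0^{\ba}>1$. In that case $t^\star$
is well defined and is the zero of the decreasing function $\mathcal{L}$. Since
$\mathcal{L}(t_m)>0$, we have $t_m<t^\star$.
\end{proof}

\section{Analysis of the perturbed solutions}\label{s:pert}

We now prove Theorem~\ref{t:pde}, in four steps.

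\subsection{Step 1: The perturbation equation}
Write $\varrho=f+yv$, so that $1+\varrho=y(1+v)$, and let $F:=f_0^2/y$. By
\eqref{e:bg}, $bfy/t^2=\beta F$ and $by^2/t^2=\gamma F$. Thus \eqref{e:ode}
reads $\partial_tf_0+af_0/t=(\beta+c)F$. Since
$\partial_t=(f_0/y)\partial_\tau$, we have
\begin{equation}\label{e:rhot}
\partial_t\varrho=f_0(1+v+v').
\end{equation}
Each term of \eqref{e:pde} is now a multiple of $F$:
\begin{align*}
\partial_t^2\varrho+\frac at\partial_t\varrho
&=F\bigl[v''+v'+(\beta+c)(1+v+v')\bigr],\\
\frac{m^2f_0^2}{y^2}\Delta\varrho&=F\,m^2\Delta v,\\
\frac{b}{t^2}\varrho(1+\varrho)&=F(\beta+\gamma v)(1+v),\\
\frac{(\partial_t\varrho)^2}{1+\varrho}
&=F\Bigl[1+v+2v'+\frac{(v')^2}{1+v}\Bigr].
\end{align*}
The right side of \eqref{e:pde} is $kF$. Hence, as long as $1+v>0$, equation
\eqref{e:pde} is equivalent to
\begin{equation*}
v''+(1+\beta-c+2k)v'+(k-\gamma)v-m^2\Delta v
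=\gamma v^2+(c-k)\frac{(v')^2}{1+v}.
\end{equation*}
We keep the limiting values of the coefficients on the left and move the rest
to the right. With $w:=v'$ and $U:=(v,w)$, this gives
\begin{equation}\label{e:KG}
v''+\alpha v'+\mu v-m^2\Delta v=R(\tau,U),
\end{equation}
where $\alpha:=\frac52-2c+2k$, $\mu:=k+c-\frac32$ and
\begin{equation*}
R(\tau,U):=(\theta-\beta)w+(\gamma-\theta)v+\gamma v^2+(c-k)\frac{w^2}{1+v}.
\end{equation*}
Condition \eqref{e:k} says exactly that $\alpha>0$ and $\mu>0$.

\subsection{Step 2: Linear decay and the remainder}
Let $\delta:=\min\{\alpha/2,\mu/\alpha\}$. Then $\delta>0$,
$\alpha-\delta\ge\delta$, and $\mu_\delta:=\mu-\alpha\delta+\delta^2>0$. Let
$X$ be the Hilbert space of pairs $U=(v,w)$ with $v,w,m\nabla v\in H^s$, normed
by
\begin{equation*}
\|U\|_X^2:=\|w+\delta v\|^2+\mu_\delta\|v\|^2+\|m\nabla v\|^2 .
\end{equation*}
This norm is equivalent to $\|v\|+\|w\|+\|m\nabla v\|$, and
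$\|(0,h)\|_X=\|h\|$. The case $m=0$ is included.

\begin{lemma}\label{l:lin}
The system $v'=w$, $w'=m^2\Delta v-\alpha w-\mu v$ defines a strongly
continuous semigroup $S(\tau)$ on $X$, with
$\|S(\tau)U\|_X\le e^{-\delta\tau}\|U\|_X$ for $\tau\ge0$.
\end{lemma}

\begin{proof}
On each Fourier mode the system is a linear ODE with constant coefficients.
This defines $S(\tau)$ on trigonometric polynomials. For such solutions,
$\zeta:=w+\delta v$ satisfies
\begin{equation*}
v'=\zeta-\delta v\AND
\zeta'=m^2\Delta v-(\alpha-\delta)\zeta-\mu_\delta v .
\end{equation*}
After an integration by parts the mixed terms cancel, and
\begin{equation*}
\tfrac12\bigl(\|U\|_X^2\bigr)'
=-(\alpha-\delta)\|\zeta\|^2-\delta\mu_\delta\|v\|^2-\delta\|m\nabla v\|^2
\le-\delta\|U\|_X^2 .
\end{equation*}
The bound follows. Trigonometric polynomials are dense in $X$, so $S(\tau)$
extends to a strongly continuous semigroup with the same bound.
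\end{proof}

\begin{lemma}\label{l:rem}
There are $K,\eta_0>0$ such that, if
$\|U\|_X,\|\tilde U\|_X\le\eta\le\eta_0$, then $\|v\|_{L^\infty}\le\frac12$ and
\begin{equation*}
\|R(\tau,U)-R(\tau,\tilde U)\|\le K(e^{-\theta\tau}+\eta)\|U-\tilde U\|_X
\qquad\text{for all }\tau\ge\tau_0 .
\end{equation*}
\end{lemma}

\begin{proof}
The linear terms of $R$ are controlled by \eqref{e:conv}, which also shows that
$\gamma$ is bounded. If $\eta_0$ is small, then $\|v\|_{L^\infty}\le\frac12$,
and the series $(1+v)^{-1}=\sum_{j\ge0}(-v)^j$ converges in the algebra $H^s$
with norm at most $C$. The same holds for $\tilde v$. The remaining terms are
then at most $C\eta\|U-\tilde U\|_X$, because
$v^2-\tilde v^2=(v+\tilde v)(v-\tilde v)$ and
\begin{equation*}
\frac{w^2}{1+v}-\frac{\tilde w^2}{1+\tilde v}
=\frac{(w+\tilde w)(w-\tilde w)}{1+v}
-\frac{\tilde w^2(v-\tilde v)}{(1+v)(1+\tilde v)} . \qedhere
\end{equation*}
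\end{proof}

\subsection{Step 3: The global solution}

\begin{proposition}\label{p:glob}
There are $\varepsilon,M>0$ such that, if $\|U_0\|_X\le\varepsilon$, then
\eqref{e:KG} has a solution $v\in C^2([\tau_0,\infty)\times\Tbb^n)$ with
$U(\tau_0)=U_0$, $|v|\le\frac12$ and
\begin{equation}\label{e:decay}
\|U(\tau)\|_X\le2M\|U_0\|_X\,e^{-\delta(\tau-\tau_0)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta:=\min\{\eta_0,\delta/(4K)\}$, $M:=e^{2K/\theta}$ and
$\varepsilon:=\eta/(2M)$. Let $\ell(\tau):=K(e^{-\theta\tau}+\eta)$ be the
Lipschitz constant from Lemma~\ref{l:rem}, and define the weight
\begin{equation*}
\omega(\tau):=\exp\int_{\tau_0}^\tau\bigl(2\ell(r)-\delta\bigr)\,dr .
\end{equation*}
By the choice of $\eta$ and $M$,
\begin{equation}\label{e:w1}
e^{-\delta(\tau-\tau_0)}\le\omega(\tau)\le Me^{-\delta(\tau-\tau_0)/2}.
\end{equation}
Since $(e^{\delta\tau}\omega)'=2\ell e^{\delta\tau}\omega$, we also have
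\begin{equation}\label{e:w2}
\int_{\tau_0}^\tau e^{-\delta(\tau-r)}\ell(r)\omega(r)\,dr
\le\tfrac12\omega(\tau).
\end{equation}

Let $\mathcal{B}$ be the complete metric space of continuous maps
$U\colon[\tau_0,\infty)\to X$ with
\begin{equation*}
\|U\|_\omega:=\sup_{\tau\ge\tau_0}\frac{\|U(\tau)\|_X}{\omega(\tau)}
\le2\|U_0\|_X .
\end{equation*}
By \eqref{e:w1}, each $U\in\mathcal{B}$ satisfies \eqref{e:decay}. In
particular $\|U(\tau)\|_X\le\eta$, so Lemma~\ref{l:rem} applies. Set
\begin{equation*}
\Phi(U)(\tau):=S(\tau-\tau_0)U_0
+\int_{\tau_0}^\tau S(\tau-r)\bigl(0,R(r,U(r))\bigr)\,dr .
\end{equation*}
Lemmas \ref{l:lin} and \ref{l:rem}, together with \eqref{e:w1}, \eqref{e:w2}
and $R(\tau,0)=0$, give
\begin{equation*}
\|\Phi(0)\|_\omega\le\|U_0\|_X\AND
\|\Phi(U)-\Phi(\tilde U)\|_\omega\le\tfrac12\|U-\tilde U\|_\omega
\end{equation*}
for $U,\tilde U\in\mathcal{B}$. Hence $\Phi$ maps $\mathcal{B}$ into itself and
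has a fixed point $U=(v,w)$ there.

Taking Fourier coefficients in $U=\Phi(U)$ shows that, mode by mode,
\begin{equation*}
v'=w\AND w'=m^2\Delta v-\alpha w-\mu v+R(\tau,U).
\end{equation*}
The right sides are continuous with values in $H^s$ and $H^{s-1}$,
respectively. So $v\in C^1([\tau_0,\infty),H^s)\cap
C^2([\tau_0,\infty),H^{s-1})$. Since $s>\frac n2+2$, the Sobolev embedding
shows that $v$ is a $C^2$ solution of \eqref{e:KG}.
\end{proof}

\subsection{Step 4: Proof of Theorem \ref{t:pde}}
By $\varrho=f+yv$ and \eqref{e:rhot},
\begin{equation}\label{e:dict}
\frac{\varrho}{f}-1=\frac yf\,v,\qquad
\frac{\partial_t\varrho}{f_0}-1=v+w,\qquad
\frac{m\nabla\varrho}{1+f}=m\nabla v .
\end{equation}
As $1<y/f\le1+1/\mf$, it follows that
$C^{-1}\|U(\tau)\|_X\le\mathcal{N}(t)\le C\|U(\tau)\|_X$, with $C$ independent
of time.

Define $U_0$ from the data \eqref{e:pdedata} by \eqref{e:dict} at $t=t_0$. Then
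$\|U_0\|_X\le C\sigma\le\varepsilon$ if $\sigma_0$ is small. Let $v$ be the
solution given by Proposition~\ref{p:glob}. By Step~1 and
Proposition~\ref{p:ref}, $\varrho:=f+yv$ is a $C^2$ solution of
\eqref{e:pde}--\eqref{e:pdedata} on $[t_0,t_m)\times\Tbb^n$. Since
$e^{\tau-\tau_0}=(1+f)/(1+\mf)$, estimate \eqref{e:decay} gives the first
inequality in \eqref{e:main}, with $\nu=\delta/2$. The Sobolev embedding gives
\eqref{e:point} after $C$ is enlarged. Finally, we decrease $\sigma_0$ so that
$C\sigma_0<1$. Then $\varrho$ and $\partial_t\varrho$ tend to $+\infty$
uniformly, because $f$ and $f_0$ do. \qed

\begin{thebibliography}{99}

\bibitem{BOO}
F.~Beyer, T.~A. Oliynyk and J.~A. Olvera-Santamar\'ia,
\emph{The Fuchsian approach to global existence for hyperbolic equations},
Comm. Partial Differential Equations \textbf{46} (2021), 864--934.

\bibitem{Bie}
A.~Bielecki,
\emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la
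th\'eorie des \'equations diff\'erentielles ordinaires},
Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{Bonnor}
W.~B. Bonnor, \emph{Jeans' formula for gravitational instability},
Mon. Not. R. Astron. Soc. \textbf{117} (1957), 104--117.

\bibitem{DS}
R.~Donninger and B.~Sch\"orkhuber,
\emph{Stable blowup for wave equations in odd space dimensions},
arXiv:1504.00808.

\bibitem{GG}
J.~E. Gunn and J.~R. Gott,
\emph{On the infall of matter into clusters of galaxies and some effects on
their evolution}, Astrophys. J. \textbf{176} (1972), 1--19.

\bibitem{Jeans}
J.~H. Jeans, \emph{The stability of a spherical nebula},
Philos. Trans. Roy. Soc. London Ser. A \textbf{199} (1902), 1--53.

\bibitem{KL}
I.~Kadar and W.~Li,
\emph{Scattering and stability for ODE-type blow-up surfaces for focusing
nonlinear wave equations}, arXiv:2602.02715.

\bibitem{Liu}
C.~Liu,
\emph{Blowups for a class of second order nonlinear hyperbolic equations: A
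reduced model of nonlinear Jeans instability},
Math. Ann. \textbf{393} (2025), 317--363; arXiv:2208.06788.

\bibitem{LiuEP}
C.~Liu,
\emph{Fully nonlinear gravitational instabilities for expanding spherical
symmetric Newtonian universes with inhomogeneous density and pressure},
arXiv:2305.13211.

\bibitem{LiuQ}
C.~Liu,
\emph{The emergence of nonlinear Jeans-type instabilities for quasilinear wave
equations}, arXiv:2409.02516.

\bibitem{LiuShi}
C.~Liu and Y.~Shi,
\emph{The emergence of nonlinear Jeans-type instabilities for quasilinear wave
equations. II: Generalizations}, arXiv:2511.06289.

\bibitem{MZ}
F.~Merle and H.~Zaag,
\emph{Determination of the blow-up rate for the semilinear wave equation},
Amer. J. Math. \textbf{125} (2003), 1147--1164.

\bibitem{Oli}
T.~A. Oliynyk,
\emph{Future stability of the FLRW fluid solutions in the presence of a
positive cosmological constant},
Comm. Math. Phys. \textbf{346} (2016), 293--312.

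\bibitem{Speck}
J.~Speck,
\emph{Stable ODE-type blowup for some quasilinear wave equations with
derivative-quadratic nonlinearities},
Anal. PDE \textbf{13} (2020), 93--146.

\bibitem{Temam}
R.~Temam,
\emph{Infinite-dimensional dynamical systems in mechanics and physics},
2nd ed., Springer, New York, 1997.

\end{thebibliography}

\end{document}
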